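\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=22mm,bottom=23mm,left=21mm,right=21mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\boxdot$}}{\end{proof}}

\def\eps{\varepsilon}
\def\cC{\mathcal{C}}

\title{A short proof that complete bipartite graphs minimise\\ the harmonic sum of cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s(G)$ be the sum of the reciprocals of the distinct cycle lengths of a graph $G$. Erd\H{o}s conjectured in 1981 that, for $n\geq 2k$, no graph with $n$ vertices and at least $k(n-k)$ edges has a smaller value of $s$ than $K_{k,n-k}$. Milojevi\'c, Montgomery, Pokrovskiy and Sudakov recently proved this for large $k$, with the optimal edge condition $e(G)>(k-1)(n-k+1)$ and with uniqueness of the extremal graph.

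We give a short proof of their full theorem, which needs neither their stability analysis nor the results of Liu and Montgomery on which they build. It shows that, for large $k$, minimum degree at least $k$ already forces $s(G)\geq s(K_{k,k})$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\cC(G)$ for the set of integers that occur as the length of a cycle in a graph $G$. Many extremal problems ask how large, or how widely spread, this set must be once $G$ has many edges. In 1966, Erd\H{o}s and Hajnal~\cite{EH} proposed to measure the spread by
\[
s(G):=\sum_{\ell\in\cC(G)}\frac1\ell .
\]
Gy\'arf\'as, Koml\'os and Szemer\'edi~\cite{GKS} proved that average degree $d$ forces $s(G)=\Omega(\log d)$. Complete bipartite graphs show that this is the right order of magnitude. Indeed, for $n\geq 2k$ the cycle lengths of $K_{k,n-k}$ are $4,6,\dots,2k$, so its harmonic sum is
\[
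\sigma_k:=\sum_{j=2}^k\frac1{2j}\leq \frac12\log k .
\]
Erd\H{o}s expected these graphs to be exactly extremal.

\begin{conjecture}[Erd\H{o}s~\cite{E81}]\label{conj}
If $n\geq 2k$, then $s(G)\geq\sigma_k$ for each graph $G$ with $n$ vertices and at least $k(n-k)$ edges.
\end{conjecture}

Liu and Montgomery~\cite{LM} obtained the asymptotically sharp bound $s(G)\geq(\frac12-o(1))\log d$ by constructing cycles of prescribed lengths in sublinear expanders. Milojevi\'c, Montgomery, Pokrovskiy and Sudakov~\cite{MMPS} then settled Conjecture~\ref{conj} for large $k$, in the following strong form.

\begin{theorem}[\cite{MMPS}]\label{thm:main}
The following holds for all sufficiently large $k$. If $G$ has $n\geq 2k$ vertices and $e(G)>(k-1)(n-k+1)$, then $s(G)\geq\sigma_k$. If in addition $e(G)\geq k(n-k)$, then $s(G)=\sigma_k$ exactly when $G$ is a copy of $K_{k,n-k}$.
\end{theorem}

The graph $K_{k-1,n-k+1}$ shows that the edge condition cannot be relaxed. The proof in~\cite{MMPS}, which is the only one we know of, has two substantial parts. The first adapts the construction of~\cite{LM} to find almost-complete bipartite subgraphs in a minimal counterexample. The second grows these subgraphs into `clusters' and analyses how the clusters fit together. It also uses theorems of Gould, Haxell and Scott~\cite{GHS} and of Liu and Ma~\cite{LiuMa}. More recently, Liu, Yu and Zeng~\cite[Theorem~1.2]{LYZ} found longer intervals of even cycle lengths than those in~\cite{LM}. Their result gives $s(G)\geq\frac12\log d-O(1)$, but not the exact bound.

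We give a short proof of Theorem~\ref{thm:main} that uses none of these results. Apart from textbook facts, it quotes only Hall's theorem and a classical theorem on graphs with more than $n^2/4$ edges. We deduce Theorem~\ref{thm:main} from the following statement about minimum degree.

\begin{theorem}\label{thm:mindeg}
The following holds for all sufficiently large $k$. If $\delta(G)\geq k$, then $\{4,6,\dots,2k\}\subseteq\cC(G)$ or $s(G)>\sigma_k$.
\end{theorem}

Two ideas account for the saving. First, we pass to an expander in which almost every vertex still has degree at least $k$. The exact threshold therefore survives, and the rest of the graph can be discarded. This replaces the clusters. Second, in a very large expander we do not try to construct cycles of prescribed lengths. A short count shows that the cycle lengths are already plentiful enough, and this replaces the appeal to~\cite{LM}.

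\medskip\noindent
\textbf{Notation.} Logarithms are natural unless a base is shown. The length of a path or cycle is its number of edges, and $|F|$ is the number of vertices of a graph $F$. For $Y\subseteq V(F)$, the set $N_F(Y)$ consists of the vertices outside $Y$ with a neighbour in $Y$. Throughout, $k$ is larger than a suitable absolute constant, which we do not try to optimise.

\medskip\noindent
\textbf{Paper organisation.} Section~\ref{sec:outline} sketches the argument and defines our expanders. Section~\ref{sec:minimal} finds such an expander and deals with the case that it is very large. Section~\ref{sec:intervals} reduces the problem to small bipartite expanders, which are studied in Section~\ref{sec:small}. Both theorems are proved in Section~\ref{sec:final}.

\section{Proof outline and preliminaries}\label{sec:outline}

\subsection{Sketch of the proof}

Let $\delta(G)\geq k$, and take a smallest subgraph $H$ in which only a small proportion of the vertices have degree below $k$. The permitted proportion decreases slowly with the order of the subgraph, and this forces $H$ to expand. Write $n=|H|$ and $L=\log n$. The main consequence of expansion is that every set $U$ which is not too large contains many \emph{exits}: vertices that are pairwise joined by short paths running outside $U$. We consider three ranges of $n$.

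If $L>(\log k)^{10}$, we take $U$ to be a cycle. A path between two exits forms a new cycle with each of the two arcs between them, and the two new lengths together determine where the exits are. Counting these pairs of lengths at every scale gives $s(H)\geq L^{0.1}>\sigma_k$.

If $L\leq(\log k)^{10}$, then $k$ is much larger than any power of $L$, so short paths and cycles can be chosen greedily. We build a small gadget containing paths of many consecutive lengths of the same parity, and attach a long path to it. By shortening this path in small steps we obtain a long interval of even cycle lengths. This gives $s(H)>\sigma_k$ if $n>k^{1.1}$. It also does so if $H$ is not bipartite, as the odd lengths then appear too.

Finally, let $H$ be bipartite with $n\leq k^{1.1}$. We find either a cycle of length nearly $4k$, or a path whose last vertex has $k$ neighbours on the path. In the second case, the pigeonhole principle gives, for each even $\ell\leq 2k$, a cycle of length exactly $\ell$ or at least $2\ell-2$. With the gadget, this yields all even lengths up to $2k-4k^{0.7}$. If one of the remaining even lengths up to $2k$ is missing, then there is a cycle longer than $3k$. Shortening it gives enough lengths between $2k$ and $3k$ to outweigh the loss.

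\subsection{Definition and notation of expanders}

\begin{definition}\label{def:expander}
Let $H$ be a graph with $n>k$ vertices and let $L=\log n$. A vertex of $H$ is \emph{full} if its degree in $H$ is at least $k$, and \emph{deficient} otherwise. We call $H$ a \emph{$k$-expander} if the following hold.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} There are at most $n/L^{0.05}$ deficient vertices, and no two of them are adjacent.
\item\label{A2} $|N_H(Y)|\geq L^{-1.1}|Y|\log(n/|Y|)$ for all $Y\subseteq V(H)$ with $1\leq |Y|\leq n/2$.
\end{enumerate}
\end{definition}

Whenever a $k$-expander $H$ is under discussion, $n$ and $L$ have these meanings, and
\[
r:=\lceil L^{1.15}\rceil,\qquad D:=\lfloor L^{1.2}\rfloor .
\]
Since $n>k$, all these parameters are large. The words `full' and `deficient' always refer to degrees in $H$. For $Y,U\subseteq V(H)$, put $B_U^0(Y)=Y$ and
\[
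B_U^{i+1}(Y)=B_U^i(Y)\cup\big(N_H(B_U^i(Y))\setminus U\big).
\]
This is the set of vertices reached from $Y$ in at most $i+1$ steps, none of which ends in $U$. Note that $B^i_U(Y\cup Y')=B^i_U(Y)\cup B^i_U(Y')$, and that $B^i_U(Y)=B^i_{U\setminus Y}(Y)$.

\subsection{Results on cycle lengths}

The following theorem goes back to Woodall~\cite{Woodall}; see also~\cite[Chapter~III]{Bollobas}. We use it only to deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:mindeg}.

\begin{theorem}\label{thm:turan}
A graph with $m$ vertices and more than $m^2/4$ edges has a cycle of each length $\ell$ with $3\leq\ell\leq m/2$.
\end{theorem}

We also use the following standard facts without comment. Every graph has a bipartite subgraph containing at least half of its edges. A graph with at most $n$ vertices and at least $dn>0$ edges has a subgraph of minimum degree at least $d$. A graph of minimum degree at least $d\geq2$ has a cycle longer than $d$, and a path of length at least $d$ starting at any given vertex. Finally, a graph with at most $n$ vertices and minimum degree at least $3$ has a cycle of length at most $2\log_2n+2$.

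\section{Properties of a minimal subgraph}\label{sec:minimal}

In Section~\ref{sec:exist} we find a $k$-expander in any graph of minimum degree at least $k$. In Section~\ref{sec:exits} we construct exits, and in Section~\ref{sec:large} we use them to count cycle lengths.

\subsection{Finding an expander}\label{sec:exist}

Obtaining expansion from an extremal choice of subgraph is the method of Koml\'os and Szemer\'edi~\cite{KS}, and an expansion rate of the form in~\ref{A2} was used by Shapira and Sudakov~\cite{SS}. Those arguments keep track of the average degree, whereas we count deficient vertices. In this respect the lemma resembles a result of Penev, Thomass\'e and Trotignon~\cite{PTT} on highly connected subgraphs with few boundary vertices.

\begin{lemma}\label{lem:exist}
Every graph $G$ with $\delta(G)\geq k$ contains a $k$-expander.
\end{lemma}
\begin{proof}
For $x\geq1$, let $\eps(x)=(2+\log x)^{-0.05}$. Then $\eps(x)<1$, the function $\eps(x)$ is decreasing, and $x\eps(x)$ is increasing. For a non-empty subgraph $F\subseteq G$, let $b(F)$ be the number of vertices with degree less than $k$ in $F$. Call $F$ \emph{good} if $b(F)\leq |F|\eps(|F|)$; for example, $G$ is good. Choose a good subgraph $H$ with as few vertices as possible and, subject to this, as few edges as possible. Let $n=|H|$ and $L=\log n$.

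As $b(H)<n$, some vertex is full, and so $n>k$. Deleting an edge between two deficient vertices would not change $b(H)$, so there is no such edge. Thus \ref{A1} holds.

For \ref{A2}, let $1\leq|Y|\leq n/2$ and $S=N_H(Y)$. If $Y\cup S=V(H)$, then $|S|\geq|Y|$, which is enough. Otherwise, $F_1=H[Y\cup S]$ and $F_2=H-Y$ both have fewer than $n$ vertices, so neither is good. Each vertex outside $S$ lies in exactly one of them, and has the same degree there as in $H$. Therefore
\[
|Y|\eps(|Y|)+(n-|Y|)\eps(n)<b(F_1)+b(F_2)\leq b(H)+2|S|\leq n\eps(n)+2|S|.
\]
Rearranging, and applying the mean value theorem to $t\mapsto(2+t)^{-0.05}$, we get
\[
|S|>\frac{|Y|}2\big(\eps(|Y|)-\eps(n)\big)\geq\frac{|Y|\log(n/|Y|)}{40(2+L)^{1.05}}\geq L^{-1.1}|Y|\log(n/|Y|).\qedhere
\]
\end{proof}

\subsection{Exits}\label{sec:exits}

For the rest of Section~\ref{sec:minimal}, $H$ is an arbitrary $k$-expander. We first check that balls grow quickly even when they must avoid a smaller set.

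\begin{lemma}\label{lem:growth}
If $|U|\leq n^{0.95}$ and $Y$ is a non-empty set with $|Y|\geq L^{0.15}|U|$, then $|B^r_U(Y)|>n/2$.
\end{lemma}
\begin{proof}
Suppose not. For $0\leq i\leq r$, let $y_i=|B^i_U(Y)|$ and $u_i=\log(n/y_i)$, so that $\log 2\leq u_i\leq L$. We have $L^{-1.1}y_iu_i\geq2|U|$. Indeed, if $y_i\leq n^{0.96}$ then this follows from $u_i\geq0.04L$ and $y_i\geq L^{0.15}|U|$, and otherwise it follows from $|U|\leq n^{0.95}$. Hence \ref{A2} gives $y_{i+1}\geq(1+L^{-1.1}u_i/2)y_i$ for $i<r$. As $\log(1+x)\geq x/2$ on $[0,1]$, this implies $u_{i+1}\leq(1-L^{-1.1}/4)u_i$. Thus $u_r\leq L\exp(-L^{0.05}/4)<\log2$, a contradiction.
\end{proof}

The next lemma is our main tool. Its proof uses the familiar device of narrowing the centre of a large ball down to one vertex, as in~\cite[Lemma~3.12]{LM}.

\begin{lemma}\label{lem:exits}
Every set $U\subseteq V(H)$ with $|U|\leq n^{0.95}$ has a subset $E$ with $|E|\geq L^{-0.2}|U|$ such that any two vertices of $E$ are joined by a path of length at most $D$ with no internal vertex in $U$.
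\end{lemma}
\begin{proof}
Let $E$ be the set of $v\in U$ with $|B_U^{26r}(\{v\})|>n/2$. Any two such balls meet, and $52r\leq D$, so the required paths exist.

Suppose that $|E|<L^{-0.2}|U|$, and put $Y_1=U\setminus E$. Then $|Y_1|>|U|/2\geq L^{0.15}|E|$. By Lemma~\ref{lem:growth}, the set $B^r_U(Y_1)=B^r_E(Y_1)$ has more than $n/2$ vertices.

Let $t=\lceil n^{0.04}\rceil$. Given a set $Y_i$ with $|B^{ir}_U(Y_i)|>n/2$, split it into at most $t$ parts of size at most $\lceil|Y_i|/t\rceil$. One part, which we call $Y_{i+1}$, satisfies $|B^{ir}_U(Y_{i+1})|>n/(2t)\geq L^{0.15}|U|$. Applying Lemma~\ref{lem:growth} to this ball gives $|B^{(i+1)r}_U(Y_{i+1})|>n/2$. Since $t^{25}\geq n$, the set $Y_{26}$ is a single vertex. This vertex lies in $E$, which contradicts $Y_{26}\subseteq Y_1$.
\end{proof}

We call the vertices of $E$ the \emph{exits} of $U$. As a first application, we find cycles at all scales. The depth-first search argument is standard; see~\cite{Kriv}.

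\begin{lemma}\label{lem:scales}
If $L^3\leq m\leq n^{0.94}$ and $|W|\leq m/L$, then $H-W$ has a cycle with length in $[m/L,2m]$.
\end{lemma}
\begin{proof}
Run depth-first search on $H-W$ until the set $Y$ of completely explored vertices has size $\lfloor n/2\rfloor$. At this moment all of $N_H(Y)\setminus W$ lies on the stack, which is a path. By \ref{A2}, the stack has at least $m$ vertices, so $H-W$ contains a path $P$ with $\lceil m\rceil$ vertices.

At least $L^{-0.2}m-|W|\geq m/L$ exits of $V(P)\cup W$ lie on $P$. Join the first and the last of them using Lemma~\ref{lem:exits}. This closes a cycle in $H-W$ of length at least $m/L$ and at most $m+D\leq2m$.
\end{proof}

\subsection{Large expanders have many cycle lengths}\label{sec:large}

Friedman and Krivelevich~\cite{FK} showed that cycle lengths are well distributed in graphs with a constant expansion rate. The following count is cruder, but it works with the weak expansion in~\ref{A2}.

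\begin{lemma}\label{lem:large}
Every $k$-expander $H$ satisfies $s(H)\geq L^{0.1}$.
\end{lemma}
\begin{proof}
Let $L^3\leq m\leq n^{0.9}$. We show that the cycle lengths in $[m/L^2,4m]$ contribute at least $L^{-0.8}/16$ to $s(H)$.

By Lemma~\ref{lem:scales}, there is a cycle $C=v_0v_1\dots v_{c-1}v_0$ with $m/L\leq c\leq2m$. Label it so that $v_0$ is an exit of $V(C)$. Let $I$ be the set of $i\in[c/L,c-c/L]$ for which $v_i$ is an exit, so that $|I|\geq L^{-0.2}c/2$. For each $i\in I$, take a $v_0,v_i$-path with no internal vertex on $C$ and with length $f_i\leq D$. Together with the two arcs of $C$, it forms cycles of lengths
\[
a_i=i+f_i\qquad\text{and}\qquad b_i=c-i+f_i,
\]
both in $[c/L,2c]$. Since $a_i-b_i=2i-c$, the pair $(a_i,b_i)$ determines $i$.

Divide the integers into blocks of $D$ consecutive numbers. For a block $J$, let $\Lambda_J=\{a_i,b_i:i\in I\cap J\}$. Then $|\Lambda_J|^2\geq|I\cap J|$, and so $|\Lambda_J|\geq|I\cap J|/\sqrt D$. The value of either $a_i$ or $b_i$ confines $i$ to $D$ consecutive integers, so no number lies in more than four of the sets $\Lambda_J$. Hence $H$ has at least $|I|/(4\sqrt D)\geq L^{-0.8}c/8$ different cycle lengths in $[c/L,2c]\subseteq[m/L^2,4m]$. Their reciprocals sum to at least $L^{-0.8}/16$.

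For $m=L^{3j}$ with $1\leq j\leq0.3L/\log L$, the intervals $[m/L^2,4m]$ are pairwise disjoint. Thus $s(H)\geq\lfloor0.3L/\log L\rfloor L^{-0.8}/16\geq L^{0.1}$.
\end{proof}

\section{Intervals of cycle lengths}\label{sec:intervals}

Throughout Sections~\ref{sec:intervals} and~\ref{sec:small}, $H$ is a $k$-expander with $s(H)\leq\sigma_k$. Lemma~\ref{lem:large} then gives $L\leq(\log k)^{10}$, so every fixed power of $L$ is $k^{o(1)}$. Put
\[
g=\begin{cases}\lceil L^2\rceil&\text{if }n>k^{1.1},\\ \lceil k^{0.15}\rceil&\text{if }n\leq k^{1.1}.\end{cases}
\]
In both cases $g\geq L^2$ and $gL^4\leq k^{0.2}$. The aim of this section is to turn one long cycle into an interval of cycle lengths.

\begin{lemma}\label{lem:interval}
There is a set $W\subseteq V(H)$ with $|W|\leq gL^2$ and the following property. Suppose that $H-W$ has a cycle of length $c$, where $c\leq2n^{0.94}$ if $n>k^{1.1}$. Then $\cC(H)$ contains every even integer in $[gL^4,c/2+2]$. If $H$ is not bipartite, it contains every integer in this interval.
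\end{lemma}

Before proving this, we record a consequence.

\begin{corollary}\label{cor:small}
The graph $H$ is bipartite, and $n\leq k^{1.1}$.
\end{corollary}
\begin{proof}
Take $W$ from Lemma~\ref{lem:interval}. By Lemma~\ref{lem:scales} with $m=n^{0.94}$, the graph $H-W$ has a cycle with length between $2n^{0.93}$ and $2n^{0.94}$. If $n>k^{1.1}$, then $\cC(H)$ contains all even integers in $[2L^6,n^{0.93}]$, so $s(H)\geq0.46\log n>\frac12\log k$. If $H$ is not bipartite, then $\cC(H)$ contains all integers in $[k^{0.2},k^{0.93}]$, so $s(H)\geq0.7\log k$. Both conclusions contradict $s(H)\leq\sigma_k$.
\end{proof}

\subsection{Building an adjuster}

By \ref{A1}, we have $e(H)\geq0.45kn$. If $|U|\leq k^{0.9}$, then $H-U$ still has at least $0.4kn$ edges, so
\begin{equation}\label{eq:dense}
H-U\text{ has a bipartite subgraph of minimum degree at least }k/5 .
\end{equation}
Vertices of large degree are also easy to connect while avoiding such a set.

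\begin{lemma}\label{lem:connect}
Let $|U|\leq k^{0.9}$, and let $x,y$ be distinct vertices of degree at least $k/5$ in $H$. Then there is an $x,y$-path of length at most $D$ with no internal vertex in $U$.
\end{lemma}
\begin{proof}
The sets $N_H(x)\setminus U$ and $N_H(y)\setminus U$ each have at least $k/10\geq L^{0.15}|U|$ vertices. By Lemma~\ref{lem:growth}, the balls $B_U^r$ around these two sets meet. This gives a path of length at most $2r+2\leq D$.
\end{proof}

Following Liu and Montgomery~\cite{LM}, we adjust lengths with a chain of short cycles. In our range of parameters the chain can be built greedily.

\begin{lemma}\label{lem:adjuster}
There are a set $W$ with $|W|\leq gL^2$, distinct vertices $x,y\in W$ of degree at least $k/5$ in $H$, and a set $J\subseteq[1,|W|]$ of $g$ consecutive integers, such that the following holds. For each $j\in J$, the graph $H[W]$ contains an $x,y$-path of length $j$, unless $H$ is bipartite and $j$ has the wrong parity for an $x,y$-path.
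\end{lemma}
\begin{proof}
We will use at most $2(g+1)D\leq gL^2\leq k^{0.2}$ vertices in total, so \eqref{eq:dense} and Lemma~\ref{lem:connect} always allow us to avoid the vertices already chosen.

If $H$ is not bipartite, start with a shortest odd cycle $C_0$. By Lemma~\ref{lem:growth} with $U=\emptyset$, the diameter of $H$ is at most $2r$, so $|C_0|\leq4r+1\leq D$. By \ref{A1}, the cycle $C_0$ has two full vertices $x_0,y_0$. The lengths of the two arcs between them differ by an odd number $q\leq D\leq g$.

Whether or not $H$ is bipartite, use \eqref{eq:dense} to choose even cycles $C_1,\dots,C_g$, with all the chosen cycles pairwise disjoint. We can take each $C_i$ to have length at most $2\log_2n+2\leq D$ and to consist of vertices of degree at least $k/5$. Pick $x_i,y_i\in V(C_i)$ at distance $|C_i|/2-1$ along $C_i$, so that the two arcs between them differ in length by $2$.

Using Lemma~\ref{lem:connect}, join each $y_i$ other than $y_g$ to $x_{i+1}$ by a path of length at most $D$, whose interior avoids everything chosen before. Let $W$ be the vertex set of the resulting chain, let $y=y_g$, and let $x$ be $x_1$ if $H$ is bipartite and $x_0$ otherwise.

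By choosing an arc of each cycle, we find $x,y$-paths in $H[W]$ of lengths $a,a+2,\dots,a+2g$, for some $a$. If $H$ is not bipartite, we also find the lengths $a+q,a+q+2,\dots,a+q+2g$. Thus we may take $J=\{a+g+1,\dots,a+2g\}$.
\end{proof}

\subsection{Shortening a path}

We shorten paths through exits when $n>k^{1.1}$. For smaller $n$ we use a pigeonhole argument in the spirit of Gould, Haxell and Scott~\cite{GHS}.

\begin{lemma}\label{lem:shorten}
Let $|W|\leq gL^2$, and let $P$ be a path of length $p\geq gL^3$ with no internal vertex in $W$. If $n>k^{1.1}$, assume also that $p\leq3n^{0.94}$. Then there is a path with the same ends as $P$, with no internal vertex in $W$, and with length in $[p-g,p-1]$.
\end{lemma}
\begin{proof}
First let $n>k^{1.1}$. By Lemma~\ref{lem:exits}, at least $L^{-0.2}p-|W|\geq L^{-0.2}p/2$ exits of $V(P)\cup W$ lie on $P$. Divide $V(P)$ into at most $2p/g$ blocks of at most $g$ consecutive vertices. One block contains at least $L^{-0.2}g/4>D+1$ exits. The subpath between its first and last exits has length greater than $D$ and less than $g$. Replace this subpath by the path from Lemma~\ref{lem:exits}.

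Now let $n\leq k^{1.1}$. Write $P=v_0\dots v_p$ and put $t=\lceil2n/k\rceil$, so that $5t\leq g$. For $1\leq j\leq t$, use \ref{A1} to choose a full vertex $u_j\in\{v_{4j-3},v_{4j-2}\}$. Any two of these are at distance between $3$ and $4t$ along $P$. Let $N_j$ be the set of neighbours of $u_j$ outside $W\cup\{v_0,\dots,v_{4t}\}$. Form $N_j'$ from $N_j$ by replacing each $v_i\in N_j$ by $v_{i-j}$ and keeping the vertices outside $P$. Then $|N_j'|=|N_j|>k/2$, so there are $j<h$ and a vertex $z\in N_j'\cap N_h'$.

If $z\notin V(P)$, replace the subpath from $u_j$ to $u_h$ by $u_jzu_h$. Otherwise $z=v_i$ for some $i$, and $u_jv_{i+j}$ and $u_hv_{i+h}$ are edges with $4t<i+j<i+h$. In this case, follow $P$ from $v_0$ to $u_j$, step to $v_{i+j}$, follow $P$ backwards to $u_h$, step to $v_{i+h}$, and follow $P$ to its end. In both cases we have added two edges and removed between $3$ and $5t$ edges, as required.
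\end{proof}

\subsection{Proof of Lemma~\ref{lem:interval}}

\begin{proof}[Proof of Lemma~\ref{lem:interval}]
Take $W,x,y,J$ from Lemma~\ref{lem:adjuster}, and let $C$ be a cycle of length $c$ in $H-W$ as in the statement. By \ref{A1}, it has two full vertices $x',y'$. Use Lemma~\ref{lem:connect} to join $x$ to $x'$ by a path whose interior avoids $W\cup\{y'\}$. Then join $y$ to $y'$ by a path whose interior avoids $W$ and the first path. Stop each of these two disjoint paths when it first meets $C$, and link them by the longer arc of $C$. This gives an $x,y$-path with no internal vertex in $W$ and with length $p\in[c/2+2,c+2D]$.

Let $\ell\in[gL^4,c/2+2]$ be an integer, which is even if $H$ is bipartite. Initially $\ell-p\leq0$. As long as $\ell-p<\min J$, we have $p\geq\ell-|W|\geq gL^3$, so Lemma~\ref{lem:shorten} lets us decrease $p$ by at least $1$ and at most $g$. We therefore reach a path with $\ell-p\in J$. If $H$ is bipartite, then $\ell-p\equiv p\pmod2$ has the right parity for an $x,y$-path. Hence an $x,y$-path of length $\ell-p$ in $H[W]$ completes a cycle of length $\ell$.
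\end{proof}

\section{Cycles in a small bipartite expander}\label{sec:small}

By Corollary~\ref{cor:small}, $H$ is bipartite and $n\leq k^{1.1}$. We first find the short even cycles, and then prove the lemma in which the exact value of $k$ is used.

\subsection{Short cycles}

\begin{lemma}\label{lem:short}
The set $\cC(H)$ contains every even integer in $[4,k^{0.8}]$.
\end{lemma}
\begin{proof}
By \eqref{eq:dense}, some vertex $v$ has a set $S$ of at least $k/5$ neighbours, each of degree at least $k/5$. The set $S$ is independent, so at least $(k/5)(k/5-1)\geq k^{0.8}n$ edges join $S$ to $V(H)\setminus(S\cup\{v\})$. These edges contain a subgraph of minimum degree at least $k^{0.8}$, and hence a path of length at least $k^{0.8}$ starting in $S$. Every second vertex of this path lies in $S$, so each initial segment of positive even length forms a cycle with $v$.
\end{proof}

\subsection{A given length or a long cycle}

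The proof of the next lemma uses P\'osa's rotations~\cite{Posa} in Claim~\ref{cl:rotate}. The argument for Claim~\ref{cl:outside} is taken from the proof of~\cite[Lemma~5.2]{MMPS}.

\begin{lemma}\label{lem:exact}
Let $|U|\leq k^{0.2}$, and let $\ell$ be even with $4\leq\ell\leq2(k-|U|)$. Then $H-U$ has a cycle whose length is either exactly $\ell$ or at least $\min\{2\ell-2,\,4k-8k^{0.7}\}$.
\end{lemma}
\begin{proof}
Let $F=H-U$. Call a path in $F$ a \emph{fan} if its last vertex is full and has all of its neighbours in $F$ on the path.

Suppose that there is a fan, with last vertex $v$. Then $v$ has at least $k-|U|\geq\ell/2$ neighbours on the path, in positions of the same parity. Only $\ell/2-1$ residues modulo $\ell-2$ have this parity. So two of these neighbours are at distance $j(\ell-2)$ along the path, for some $j\geq1$. With $v$ they close a cycle of length $j(\ell-2)+2$, which equals $\ell$ or is at least $2\ell-2$.

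We may therefore assume that there is no fan. Let $C$ be a longest cycle in $F$, which exists by \eqref{eq:dense}, and suppose for a contradiction that $|C|<4k-8k^{0.7}$.

\begin{claim}\label{cl:rotate}
There are at least $k/4$ deficient vertices.
\end{claim}
\begin{claimproof}
Suppose not. Among the paths in $F$ whose last vertex is full, let $P=v_0\dots v_p$ be a longest. Every full neighbour of $v_p$ in $F$ lies on $P$. Let $I$ be the set of $i$ such that $v_iv_p$ is an edge and both $v_i$ and $v_{i+1}$ are full. Then $|I|\geq k-|U|-2\cdot k/4>k/4$.

For each $i\in I$, the path $v_0\dots v_iv_pv_{p-1}\dots v_{i+1}$ is not a fan, so $v_{i+1}$ has a neighbour in $F-V(P)$. This neighbour is deficient, by the choice of $P$. Hence there are $i<j$ in $I$ such that $v_{i+1}$ and $v_{j+1}$ have a common neighbour $z$ in $F-V(P)$. But now
\[
v_0\dots v_i\;v_pv_{p-1}\dots v_{j+1}\;z\;v_{i+1}\dots v_j
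\]
is a longer path whose last vertex is full, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:outside}
The graph $F-V(C)$ has no cycle of length at least $k^{0.6}$.
\end{claim}
\begin{claimproof}
Suppose that $C'$ is such a cycle. By \ref{A1}, each of $C$ and $C'$ has at least $k^{0.6}/2>\lceil\sqrt k\rceil(D+1)$ full vertices. We can thus choose $\lceil\sqrt k\rceil$ disjoint paths in $F$ from $C$ to $C'$, each of length at most $D$ and with no internal vertex on $C\cup C'$. Indeed, at each step we join an unused full vertex of $C$ to one of $C'$ by Lemma~\ref{lem:connect}, avoiding $U$ and the earlier paths, and pass to a minimal subpath from $C$ to $C'$.

Two of these paths start at the ends of an arc of $C$ of length at most $4\sqrt k$. Replace this arc by the two paths and the longer arc of $C'$ between their other ends. As $k^{0.6}/2>4\sqrt k$, the new cycle is longer than $C$, a contradiction.
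\end{claimproof}

Let $X$ be the set of full vertices of $F-V(C)$ that have at most $k^{0.7}$ neighbours in $F-V(C)$. By Claim~\ref{cl:outside}, the graph $F-V(C)$ has at most $k^{0.6}n$ edges. By Claim~\ref{cl:rotate} and \ref{A1}, we have $4k\leq16n/L^{0.05}$. Therefore
\[
|X|\geq n-|U|-|C|-n/L^{0.05}-2k^{-0.1}n>n/2 .
\]

\begin{claim}\label{cl:edge}
Some two vertices of $X$ are adjacent.
\end{claim}
\begin{claimproof}
Suppose that $X$ is independent. Since $|N_F(X)|<|X|$, we can take a minimal set $X'\subseteq X$ with $|N_F(X')|<|X'|$. Fix $x_0\in X'$. By minimality and Hall's theorem, there is a matching of $X'\setminus\{x_0\}$ into $N_F(X')$. As $|N_F(X')|\leq|X'|-1$, this matching covers $N_F(X')$.

Start at $x_0$. While the current vertex has an unvisited neighbour in $F$, move to this neighbour and then to its partner in the matching. The partner is unvisited, since it can be entered only along its matching edge. The process ends at a vertex of $X'$ whose neighbours in $F$ have all been visited. It has thus traced out a fan, a contradiction.
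\end{claimproof}

Let $u,v\in X$ be adjacent. Each has at least $k-2k^{0.7}$ neighbours on $C$. Orient $C$, and consider the neighbours of $u$ on $C$ and the successors of the neighbours of $v$ on $C$. These two sets lie in the same class of the bipartition of $H$. They are disjoint, as otherwise we could insert the edge $vu$ between two consecutive vertices of $C$ to get a longer cycle. Hence $|C|/2\geq2(k-2k^{0.7})$, contradicting our assumption on $|C|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

We first prove the minimum degree statement, and then deduce the theorem on the number of edges.

\subsection{Graphs of minimum degree at least $k$}

\begin{proof}[Proof of Theorem~\ref{thm:mindeg}]
Let $\delta(G)\geq k$ and $s(G)\leq\sigma_k$. By Lemma~\ref{lem:exist}, $G$ contains a $k$-expander $H$. As $s(H)\leq\sigma_k$, the results of Sections~\ref{sec:intervals} and~\ref{sec:small} apply to $H$. In particular, $H$ is bipartite, $|H|\leq k^{1.1}$ and $g=\lceil k^{0.15}\rceil$. We show that $\{4,6,\dots,2k\}\subseteq\cC(H)$.

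Take $W$ from Lemma~\ref{lem:interval}, and let $\ell$ be even with $k^{0.2}\leq\ell\leq2k-4k^{0.7}$. By Lemma~\ref{lem:exact} with $U=W$, the graph $H-W$ has a cycle of length $\ell$ or a cycle of length at least $2\ell-2$. In the second case, Lemma~\ref{lem:interval} gives $\ell\in\cC(H)$. Together with Lemma~\ref{lem:short}, this shows that $\cC(H)$ contains every even integer in $[4,2k-4k^{0.7}]$.

Suppose that some even $\ell\in(2k-4k^{0.7},2k]$ is not in $\cC(H)$. Then Lemma~\ref{lem:exact} with $U=\emptyset$ gives a cycle of length more than $3k$. View this cycle as an edge together with a path, and shorten the path repeatedly using Lemma~\ref{lem:shorten} with $W=\emptyset$. We find that $\cC(H)$ meets every set of $g$ consecutive integers in $(2k,3k]$. On the other hand, at most $3k^{0.7}$ even integers in $[4,2k]$ are missing from $\cC(H)$, and each of them exceeds $k$. Therefore
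\[
s(H)-\sigma_k\geq\frac{\lfloor k/g\rfloor}{3k}-\frac{3k^{0.7}}{k}\geq\frac{k^{-0.15}}4-3k^{-0.3}>0,
\]
a contradiction.
\end{proof}

\subsection{Graphs with many edges}

The two vertex-deletion arguments below have counterparts in~\cite[Section~3]{MMPS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n\geq2k$ vertices and more than $(k-1)(n-k+1)$ edges. While at least $2k$ vertices remain and one of them has degree at most $k-1$, delete such a vertex. When $m$ vertices remain, they span more than $(k-1)(m-k+1)$ edges.

If the process stops with $m\geq2k$, then we have a subgraph of minimum degree at least $k$, and Theorem~\ref{thm:mindeg} applies. Otherwise it stops with $m=2k-1$ vertices and at least $k(k-1)+1>m^2/4$ edges. In this case Theorem~\ref{thm:turan} gives $s(G)\geq\sum_{\ell=3}^{k-1}1/\ell>\sigma_k$. So in both cases
\begin{equation}\label{eq:dichotomy}
\{4,6,\dots,2k\}\subseteq\cC(G)\qquad\text{or}\qquad s(G)>\sigma_k,
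\end{equation}
and in particular $s(G)\geq\sigma_k$.

We know that $s(K_{k,n-k})=\sigma_k$. Conversely, suppose that $e(G)\geq k(n-k)$ and $s(G)=\sigma_k$. By \eqref{eq:dichotomy}, we have $\cC(G)=\{4,6,\dots,2k\}$, so $G$ is bipartite and has no cycle longer than $2k$. In any subgraph of $G$, an end of a longest path then has degree at most $k$, since $k+1$ neighbours on the path would close a cycle of length at least $2k+2$.

We can therefore delete vertices of degree at most $k$, one at a time, until $2k$ vertices remain. These span at least $k(n-k)-k(n-2k)=k^2$ edges. Being bipartite, the remaining graph is $K_{k,k}$, and every deleted vertex had degree exactly $k$ when it was deleted.

Now restore the vertices in reverse order. Suppose that the current graph is $K_{k,m}$, with $m\geq k$. As $G$ is bipartite, the $k$ neighbours of the next vertex lie in one class of $K_{k,m}$. This class has size $k$. Otherwise it has at least $k+1$ vertices, so two of these neighbours are joined in $K_{k,m}$ by a path of length $2k$, and $G$ has a cycle of length $2k+2$. Hence the next graph is $K_{k,m+1}$, and by induction $G$ is a copy of $K_{k,n-k}$.
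\end{proof}

\end{document}
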